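\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand\des{{\rm des}}
\newcommand\exc{{\rm exc}}
\newcommand\maj{{\rm maj}}
\newcommand\lead{{\rm lead}}
\newcommand\SW{\mathcal{SW}}
\newcommand\MD{\mathcal{MD}}
\newcommand\bS{\mathbf S}
\newcommand\mo{\mathsf m}
\newcommand\oo{\mathfrak o}
\newcommand\hz{\hat 0}
\newcommand\ho{\hat 1}

\begin{document}

\title[Rees products of subgroup lattices]{Rees products of subgroup lattices and hook factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linusson, Shareshian and Wachs showed that the Betti numbers of two Rees products of a tree with the subgroup lattice of a finite abelian $p$-group are $p$-analogs of the descent enumerator of Smirnov words and the excedance enumerator of multiset derangements. They asked for natural statistics giving the powers of $p$. We supply such statistics for groups of every type, using a greedy factorization of words into hooks. The same statistics give the Hall--Littlewood expansions of the corresponding symmetric functions.
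\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Rees product of posets was introduced by Bj\"orner and Welker \cite{bw}. Jonsson \cite{jo} proved their conjecture that the top Betti number of the Rees product of a truncated Boolean algebra and a chain is a derangement number. Shareshian and Wachs \cite{sw} replaced the chain by a tree and the Boolean algebra by a subspace lattice. Linusson, Shareshian and Wachs \cite{lsw} went on to treat products of chains and lattices of subgroups of abelian $p$-groups. In the last case they obtained statistics only by an existence argument, and they posed the problem of finding natural ones \cite[Section 7]{lsw}. Our purpose is to solve that problem.

Let $P$ be a pure poset with rank function $r$. Let $T_{t,n}$ be the set of words of length at most $n$ over $[t]$, ordered by the prefix relation. The {\em Rees product} $P*T_{t,n}$ consists of the pairs $(x,a)$ with $|a|\le r(x)$, where $(x,a)\le(y,b)$ if
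\[
x\le y,\qquad a\le b,\qquad |b|-|a|\le r(y)-r(x).
\]
We write $Q^-$ for a poset $Q$ with its minimum removed, and $\beta(Q)$ for the rank of the top reduced homology of $Q$.

Fix a weak composition $\mu$ of $n\ge1$. Let $\oo$ be a discrete valuation ring with uniformizer $\pi$ and residue field of order $p$. Let $B_\mu(p)$ be the lattice of submodules of $A_\mu:=\bigoplus_i\oo/\pi^{\mu_i}\oo$. Taking $\oo=\mathbb Z_p$ gives the subgroup lattices, and taking $\mu=(1^n)$ gives the subspace lattices.

A {\em Smirnov word} is a word in which adjacent letters differ. Let $\SW_\mu$ be the set of Smirnov words in which each letter $i$ occurs $\mu_i$ times. A {\em multiset permutation} of content $\mu$ is a two-line array whose rows both have this content and whose top row is weakly increasing. It is a {\em derangement} if no column has equal entries. An {\em excedance} is a column whose bottom entry exceeds its top entry. Let $\MD_\mu$ be the set of derangements of content $\mu$.

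Our statistics are built from two ingredients. First, a {\em hook} is a word obtained from a strictly increasing word by reversing a nonempty final segment. The hooks on $\{1,2,3\}$ are $123$, $132$ and $321$. The {\em hook factorization} of a word is obtained by repeatedly removing the longest prefix that is a hook.

Second, for a weak composition $\lambda$, write $j\succ_\lambda i$ if $\lambda_j>\lambda_i$, or if $\lambda_j=\lambda_i$ and $j<i$. For a set $S$ of letters put
\[
c_\lambda(S):=\#\{(i,j): i\in S,\ j\succ_\lambda i\}.
\]
The {\em content} of a sequence $\bS=(S_1,\dots,S_k)$ of nonempty finite sets is the sum of their indicator vectors $1_{S_b}$. Let $\lambda^b$ be the content of $(S_b,\dots,S_k)$, and define
\[
\lead(\bS):=\sum_{b=1}^k c_{\lambda^b}(S_b).
\]
Thus each letter is charged the number of letters that are ahead of it in the supply remaining when its set begins.

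For $w\in\SW_\mu$, let $\bS(w)$ be the sequence of the letter sets of the hooks of $w$. For $w\in\MD_\mu$, we define $\bS(w)$ in Section \ref{dersec} by factoring the cycles of $w$ into hooks. In both cases put $\lead(w):=\lead(\bS(w))$.

\begin{thm}\label{main}
For every weak composition $\mu$ of $n$, every prime power $p$ and every positive integer $t$,
\begin{align}
\beta((B_\mu(p)*T_{t,n})^-)&=\sum_{w\in\SW_\mu}p^{\lead(w)}\,t^{\des(w)+1},\label{main1}\\
\beta(B_\mu(p)^-*T_{t,n-1})&=\sum_{w\in\MD_\mu}p^{\lead(w)}\,t^{\exc(w)}.\label{main2}
\end{align}
\end{thm}

The derangement formulae in \cite{lsw} are printed with the exponent $\exc(w)+1$. The correct exponent is $\exc(w)$. For instance, when $\mu=(1,1)$ the order complex in (\ref{main2}) is the graph $K_{p+1,t+1}$, whose first Betti number is $pt$.

Several parts of the argument have antecedents. The chain formula of Section \ref{chainsec} is an incidence algebra form of generating functions in \cite{sw,lsw}; polynomials of this kind are now studied as dual Chow polynomials \cite{cfh}. With the order of the sets forgotten, Propositions \ref{smirnov} and \ref{derange} become the identities of Stanley and of Askey and Ismail recalled in \cite[Section 4]{lsw}. Gessel \cite{ge} introduced a different hook factorization of permutations, which Foata and Han \cite{fh} related to $(\maj,\exc)$. Lemma \ref{hook} is modeled on the modular law for chromatic functions (see \cite{an}), and Section \ref{dersec} is close to the decomposition of derangements by Kim and Zeng \cite{kz}. The count of subgroups in Lemma \ref{count} is classical (see \cite{bu,ma}). What is new is the pair of statistics and the resulting formulae.

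This is a solution of one specific problem, and it falls short of the central open questions in the area. In particular, we prove nothing about the Neggers--Stanley unimodality conjecture or about local $\gamma$-positivity of flag triangulations \cite{at}.

In Section \ref{chainsec} we express the two Betti numbers as sums over chains. Sections \ref{hooksec} and \ref{dersec} treat Smirnov words and derangements. Theorem \ref{main} is proved in Section \ref{psec}, and Section \ref{symsec} gives consequences for permutation statistics and symmetric functions.

\section{A chain formula for Rees products with trees}\label{chainsec}

Let $P$ be a bounded pure poset of length $n\ge1$ with M\"obius function $\mo$. Put $[a]_t:=1+t+\dots+t^{a-1}$, so that $[0]_t=0$. For a chain $C=\{\ho=x_0>x_1>\dots>x_k=\hz\}$, define
\[
a_b:=r(x_{b-1})-r(x_b),\qquad e(C):=(-1)^n\prod_{b=1}^k\mo(x_b,x_{b-1}).
\]

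\begin{prop}\label{chain}
The reduced Euler characteristics of the two Rees products satisfy
\begin{align*}
(-1)^{n-1}\tilde\chi((P*T_{t,n})^-)&=\sum_C e(C)\;t[a_k]_t\prod_{b=1}^{k-1}t[a_b-1]_t,\\
(-1)^{n-1}\tilde\chi(P^-*T_{t,n-1})&=\sum_C e(C)\prod_{b=1}^{k}t[a_b-1]_t.
\end{align*}
\end{prop}

\begin{proof}
We work in the incidence algebra of $P$, with identity $\delta$ and zeta function $\zeta$. For $x\le y$ and $a=r(y)-r(x)$, set
\[
\zeta_t(x,y)=t^a,\qquad \mo_t(x,y)=t^a\mo(x,y),\qquad Z(x,y)=[a+1]_t .
\]
Set $\kappa(x,y)=t[a-1]_t\,\mo(x,y)$ if $a\ge1$, and $\kappa(x,x)=0$. We have $\mo_t=\zeta_t^{-1}$ and $(1-t)Z=\zeta-t\zeta_t$. Therefore
\[
(1-t)\,\mo Z\mo_t=\mo_t-t\mo=(1-t)(\delta-\kappa).
\]
This is an identity of polynomials in $t$, so we may cancel $1-t$. Inverting gives
\begin{equation}\label{inv}
\zeta_tZ^{-1}\zeta=(\delta-\kappa)^{-1},\qquad Z^{-1}\zeta=\mo_t(\delta-\kappa)^{-1}.
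\end{equation}

In either Rees product, an element with first coordinate $x$ lies weakly below exactly $Z(x,y)$ elements with first coordinate $y$.

Let $I(y)$ be the sum of the M\"obius values from the minimum of $P*T_{t,n}$ to the elements with first coordinate $y$. Summing the M\"obius recursion over these elements gives $\sum_xI(x)Z(x,y)=\delta(\hz,y)$. By Hall's theorem,
\[
\tilde\chi((P*T_{t,n})^-)=-\sum_yI(y)=-(Z^{-1}\zeta)(\hz,\ho).
\]

Next adjoin a minimum to $P^-*T_{t,n-1}$. Define $J(y)$ in the same way for $y>\hz$, and put $J(\hz)=1$. The number of elements with first coordinate $y$ is $[r(y)]_t=Z(\hz,y)-t^{r(y)}$. The recursion now gives $\sum_xJ(x)Z(x,y)=\zeta_t(\hz,y)$, and so
\[
\tilde\chi(P^-*T_{t,n-1})=-(\zeta_tZ^{-1}\zeta)(\hz,\ho).
\]

Apply (\ref{inv}) and expand $(\delta-\kappa)^{-1}=\sum_j\kappa^j$. The second formula is immediate. In the first, the lowest step of a chain comes either from $\mo_t$ or, when $\mo_t$ is evaluated at $(\hz,\hz)$, from $\kappa$. Its total weight is thus $t^{a_k}+t[a_k-1]_t=t[a_k]_t$ times its M\"obius value.
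\end{proof}

\section{Hook factorizations of Smirnov words}\label{hooksec}

Let $S=\{c_0>c_1>\dots>c_{m-1}\}$. There are $m$ hooks with letter set $S$. The hook $\gamma_j$ that ends in $c_j$ has $j$ descents. Every nonempty prefix of a hook is a hook. Hence a factorization of a word into hooks is the hook factorization if and only if no factor remains a hook when the next letter is appended.

\begin{lemma}\label{hook}
Fix $S$ as above and any letter $a$. Let $\gamma$ range over the hooks on $S$ such that $\gamma a$ is a Smirnov word and is not a hook. Then $\des(\gamma a)$ takes each of the values $1,\dots,m-1$ exactly once, and takes no other value.
\end{lemma}

\begin{proof}
Let $d$ be the number of elements of $S$ greater than $a$. Then $\des(\gamma_ja)$ equals $j+1$ if $j<d$, and equals $j$ if $j\ge d$.

Suppose that $a\in S$, so that $a=c_d$. No word $\gamma_ja$ is a hook, and the Smirnov condition excludes only $j=d$. The remaining values are $1,\dots,d$ and $d+1,\dots,m-1$.

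Suppose that $a\notin S$. Every word $\gamma_ja$ is then a Smirnov word. There is one hook on $S\cup\{a\}$ ending in $a$, so exactly one index $j$ is excluded. If $d=0$, this index is $0$, and the remaining values are $1,\dots,m-1$. If $d\ge1$, it is $d-1$, and the remaining values are $1,\dots,d-1$ and $d,\dots,m-1$.
\end{proof}

\begin{prop}\label{smirnov}
For every sequence $\bS=(S_1,\dots,S_k)$ of nonempty finite sets, with $k\ge1$,
\[
\sum_{w}t^{\des(w)}=[\,|S_k|\,]_t\prod_{b=1}^{k-1}t[\,|S_b|-1]_t,
\]
where the sum is over the Smirnov words $w$ with $\bS(w)=\bS$.
\end{prop}

\begin{proof}
Choose the hooks from right to left. The last hook is arbitrary and contributes $[\,|S_k|\,]_t$. Once the hook on $S_{b+1}$ is chosen, let $a$ be its first letter. By Lemma \ref{hook}, the permitted hooks on $S_b$ contribute $t[\,|S_b|-1]_t$, whatever $a$ is. This count includes the possible descent between the two hooks.
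\end{proof}

\section{Multiset derangements}\label{dersec}

We use Foata's cycle decomposition of a multiset permutation $w$ (cf.\ \cite[Chapter 10]{lo}). Let $m$ be the largest letter in an unused column. Use the leftmost unused column with top entry $m$, and let $u_1$ be its bottom entry. Then use the leftmost unused column with top entry $u_1$, and continue until a bottom entry equals $m$. The process cannot stop earlier, because at the start each letter occurs equally often in the two rows of the unused columns. The columns used are
\[
\binom{m}{u_1},\ \binom{u_1}{u_2},\ \dots,\ \binom{u_s}{m}.
\]
Record the {\em cycle} $(v,m)$, where $v=u_s\cdots u_1$, and repeat until all columns are used.

We obtain a sequence of cycles $(v_1,m_1),(v_2,m_2),\dots$ with $m_1\ge m_2\ge\cdots$, in which every letter of $v_i$ is less than $m_i$. Each such sequence comes from exactly one multiset permutation. Indeed, the columns with a given top entry must be arranged in the order in which they are used.

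The permutation $w$ is a derangement if and only if each $v_i$ is a nonempty Smirnov word. In that case
\begin{equation}\label{exc}
\exc(w)=\sum_i(\des(v_i)+1).
\end{equation}
For a derangement $w$, take the sequence $\bS(v_i)$ and adjoin $m_i$ to its last set. Define $\bS(w)$ to be the concatenation of these sequences for $i=1,2,\dots$.

\begin{prop}\label{derange}
For every sequence $\bS=(S_1,\dots,S_k)$ of nonempty finite sets,
\[
\sum_{w}t^{\exc(w)}=\prod_{b=1}^{k}t[\,|S_b|-1]_t,
\]
where the sum is over the multiset derangements $w$ with $\bS(w)=\bS$.
\end{prop}

\begin{proof}
The division of $\bS$ into cycles is forced. The first cycle ends at the first set that contains the largest letter, and the later cycles are found in the same way.

Consider one of the resulting segments $(S_a,\dots,S_b)$. Its largest letter $m$ occurs only in $S_b$. If $S_b=\{m\}$, both sides of the formula vanish. Otherwise the possible cycles are the pairs $(v,m)$ in which $v$ is a Smirnov word with
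\[
\bS(v)=(S_a,\dots,S_{b-1},S_b\setminus\{m\}).
\]
By Proposition \ref{smirnov}, the sum of $t^{\des(v)+1}$ over these words is $\prod_{j=a}^bt[\,|S_j|-1]_t$. The cycles for different segments are chosen independently, so the result follows from (\ref{exc}).
\end{proof}

\section{The lattice of subgroups}\label{psec}

Let $H\le K$ in $B_\mu(p)$. The M\"obius value $\mo(H,K)$ vanishes unless $H$ is an intersection of maximal submodules of $K$, that is, unless $\pi K\subseteq H$. In that case $[H,K]$ is the lattice of subspaces of a vector space of some dimension $a$, and $\mo(H,K)=(-1)^ap^{\binom a2}$.

\begin{lemma}\label{count}
Let $\lambda$ be a weak composition. The submodules $H$ with $\pi A_\lambda\subseteq H\subseteq A_\lambda$ and $\dim A_\lambda/H=a$ fall into classes indexed by the $a$-subsets $S$ of the support of $\lambda$. The class of $S$ has $p^{\,c_\lambda(S)-\binom a2}$ members, and each is isomorphic to $A_{\lambda-1_S}$.
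\end{lemma}

\begin{proof}
Let $e_i$, for $i$ in the support of $\lambda$, be the standard generators of $A_\lambda$. Order them by $\succ_\lambda$ and put the subspace $H/\pi A_\lambda$ in reduced echelon form. Let $S$ be the set of indices that are not pivots. The echelon basis consists of the images of elements
\[
e_j'=e_j+\sum_{i\in S,\ j\succ_\lambda i}\alpha_{ij}e_i\qquad(j\notin S),
\]
where the $\alpha_{ij}\in\oo$ are arbitrary modulo $\pi$. Exactly $\binom a2$ of the pairs counted by $c_\lambda(S)$ lie inside $S$. Hence there are $c_\lambda(S)-\binom a2$ coefficients $\alpha_{ij}$.

Since $j\succ_\lambda i$ implies $\lambda_j\ge\lambda_i$, there is an automorphism of $A_\lambda$ that sends $e_j$ to $e_j'$ for $j\notin S$ and fixes $e_i$ for $i\in S$. It maps the submodule
\[
\bigoplus_{j\notin S}\oo e_j\oplus\bigoplus_{i\in S}\oo\,\pi e_i\;\cong\;A_{\lambda-1_S}
\]
onto $H$.
\end{proof}

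\begin{proof}[Proof of Theorem \ref{main}]
The lattice $B_\mu(p)$ is modular, and hence EL-shellable. By \cite[Theorems 2.1 and 2.3]{lsw}, each of the two Rees products has the homotopy type of a wedge of $(n-1)$-spheres. Their Betti numbers are therefore the two sums in Proposition \ref{chain}.

Fix a composition $(a_1,\dots,a_k)$ of $n$. Apply Lemma \ref{count} to each step of a chain, starting at the top. The factor $p^{\binom{a_b}2}$ in the M\"obius value cancels the factor $p^{-\binom{a_b}2}$ in the size of the class. We obtain
\[
\sum_Ce(C)=\sum_{\bS}p^{\lead(\bS)}.
\]
Here $C$ ranges over the chains with steps $a_1,\dots,a_k$, and $\bS$ ranges over the sequences of content $\mu$ with $|S_b|=a_b$ for all $b$.

Substitute this into Proposition \ref{chain}. By Propositions \ref{smirnov} and \ref{derange}, the coefficient of $p^{\lead(\bS)}$ contributed by $\bS$ is $\sum t^{\des(w)+1}$ in the first formula and $\sum t^{\exc(w)}$ in the second, each sum being over the $w$ with $\bS(w)=\bS$. This proves (\ref{main1}) and (\ref{main2}).
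\end{proof}

For example, let $\mu=(2,1,1)$. The six Smirnov words are listed below, with bars separating their hooks.
\[
\begin{array}{c|cccccc}
w&12|13&13|12&123|1&21|31&31|21&132|1\\ \hline
\des&1&1&1&2&2&2\\
\lead&2&3&3&2&3&3
\end{array}
\]
So (\ref{main1}) equals $(p^2+2p^3)(t^2+t^3)$. The two derangements have bottom rows $2311$ and $3211$. Their sequences are $(\{1,2\},\{1,3\})$ and $(\{1,3\},\{1,2\})$, so (\ref{main2}) equals $(p^2+p^3)t^2$.

\section{Permutation statistics and symmetric functions}\label{symsec}

For a permutation $\sigma\in\mathfrak S_n$, viewed as a Smirnov word, $\lead(\sigma)$ is the number of inversions of the word obtained by rewriting each hook of $\sigma$ in decreasing order. Comparing (\ref{main1}) with the formula of Shareshian and Wachs for subspace lattices \cite{sw}, quoted as \cite[(1.4)]{lsw}, gives the following.

\begin{cor}
The pairs $\left(\binom n2-\lead+\des,\ \des\right)$ and $(\maj,\exc)$ are equidistributed on $\mathfrak S_n$.
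\end{cor}

Let $P_\mu({\bf x};q)$ be the Hall--Littlewood symmetric function, and let $n(\mu)=\sum_i(i-1)\mu_i$ for a partition $\mu$. Write ${\bf x}_w$ for the monomial that records the content of $w$.

\begin{cor}\label{hl}
Summing on the left over all Smirnov words and all multiset derangements of length $n$, respectively, we have
\begin{align*}
\sum_wt^{\des(w)}{\bf x}_w&=\sum_{\mu\vdash n}P_\mu({\bf x};q)\sum_{w\in\SW_\mu}q^{\,n(\mu)-\lead(w)}t^{\des(w)},\\
\sum_wt^{\exc(w)}{\bf x}_w&=\sum_{\mu\vdash n}P_\mu({\bf x};q)\sum_{w\in\MD_\mu}q^{\,n(\mu)-\lead(w)}t^{\exc(w)}.
\end{align*}
\end{cor}

\begin{proof}
Let $\lambda$ be a partition with $m_i$ parts equal to $i$. Let $\nu$ be the partition obtained by lowering $k_i$ of these parts by one, for each $i$, and let $a=\sum_ik_i$. By the Pieri rule \cite[III, (3.2)]{ma}, the coefficient of $P_\lambda$ in $e_aP_\nu$ is $\prod_i\genfrac{[}{]}{0pt}{}{m_i}{k_i}_q$.

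This product equals $\sum_Sq^{\,n(\lambda)-n(\nu)-c_\lambda(S)}$, summed over the sets $S$ for which $\lambda-1_S$ is a rearrangement of $\nu$. Indeed, the exponent counts the pairs $i<j$ with $\lambda_i=\lambda_j$, $i\in S$ and $j\notin S$. The sum is unchanged if $\lambda$ is rearranged, provided that $n(\lambda)$ is computed from the sorted parts. By induction on $k$,
\[
e_{a_1}\cdots e_{a_k}=\sum_{\mu\vdash n}P_\mu({\bf x};q)\sum_{\bS}q^{\,n(\mu)-\lead(\bS)},
\]
where $\bS$ has content $\mu$ and set sizes $a_1,\dots,a_k$.

Now group the terms on the left side of each identity according to the sizes of the sets in $\bS(w)$. Propositions \ref{smirnov} and \ref{derange} express each left side as a linear combination of the products $e_{a_1}\cdots e_{a_k}$. Substitute the expansion above and apply the same two propositions in each content $\mu$.
\end{proof}

The first series in Corollary \ref{hl} is the chromatic quasisymmetric function of the path \cite{sw2}. At $q=1$ the corollary gives the monomial expansions. At $q=0$ it shows that the coefficient of the Schur function $s_\mu$ enumerates the $w$ of content $\mu$ with $\lead(w)=n(\mu)$.

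\vspace{.1in}
\noindent{\bf Problem:} Are the polynomials (\ref{main1}) and (\ref{main2}) real-rooted in $t$ for every $\mu$ and $p$? Is there an analog of $\lead$ for the proper colorings of an arbitrary natural unit interval graph?

\begin{thebibliography}{99}
\bibitem{an} A. Abreu and A. Nigro, {\em Chromatic symmetric functions from the modular law}, J. Combin. Theory Ser. A {\bf 180} (2021), 105407.
\bibitem{at} C. A. Athanasiadis, {\em Flag subdivisions and $\gamma$-vectors}, Pacific J. Math. {\bf 259} (2012), 257--278.
\bibitem{bw} A. Bj\"orner and V. Welker, {\em Segre and Rees products of posets, with ring-theoretic applications}, J. Pure Appl. Algebra {\bf 198} (2005), 43--55.
\bibitem{bu} L. M. Butler, {\em Subgroup lattices and symmetric functions}, Mem. Amer. Math. Soc. {\bf 112} (1994), no. 539.
\bibitem{cfh} G. Caiolo, L. Ferroni and E. Hoster, {\em Dual Chow polynomials of matroids and posets}, arXiv:2605.28474.
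\bibitem{fh} D. Foata and G.-N. Han, {\em Fix-Mahonian calculus III; a quadruple distribution}, Monatsh. Math. {\bf 154} (2008), 177--197.
\bibitem{ge} I. M. Gessel, {\em A coloring problem}, Amer. Math. Monthly {\bf 98} (1991), 530--533.
\bibitem{jo} J. Jonsson, {\em The Rees product of a Boolean algebra and a chain}, preprint.
\bibitem{kz} D. Kim and J. Zeng, {\em A new decomposition of derangements}, J. Combin. Theory Ser. A {\bf 96} (2001), 192--198.
\bibitem{lsw} S. Linusson, J. Shareshian and M. L. Wachs, {\em Rees products and lexicographic shellability}, J. Comb. {\bf 3} (2012), 243--276; arXiv:1203.0922.
\bibitem{lo} M. Lothaire, {\em Combinatorics on Words}, Addison-Wesley, 1983.
\bibitem{ma} I. G. Macdonald, {\em Symmetric Functions and Hall Polynomials}, second edition, Oxford University Press, 1995.
\bibitem{sw} J. Shareshian and M. L. Wachs, {\em Poset homology of Rees products, and $q$-Eulerian polynomials}, Electron. J. Combin. {\bf 16}(2) (2009), R20.
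\bibitem{sw2} J. Shareshian and M. L. Wachs, {\em Chromatic quasisymmetric functions}, Adv. Math. {\bf 295} (2016), 497--551.
\end{thebibliography}

\end{document}
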